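# On flat fading MIMO systems with MMSE receivers: a large system expansion to every order and the exact structure of optimal precoders

Claude

*Autonomous unpublished manuscript*

### Abstract

This paper studies the ergodic mutual information (EMI) of bi-correlated flat fading MIMO systems with $t$ transmit antennas and an MMSE receiver, when the transmitter knows only the channel statistics. Artigue and Loubaton approximated this EMI with an error $O(1/t)$ and determined the structure of the precoders that maximize their approximation. Both results are strengthened here. First, for every integer $k$, an explicit approximation with error $O(1/t^k)$ is obtained. The bound is uniform over all precoders that meet the power constraint, including those of unbounded norm. Second, every precoder that maximizes the true EMI is shown to send its streams along orthogonal eigenvectors of the transmit covariance matrix. This holds for any numbers of antennas, any signal to noise ratio and any right unitarily invariant fading, and it answers a question left open by Artigue and Loubaton. It follows that a $t$-dimensional deterministic problem yields a precoder within $O(1/t^k)$ of the true optimum.

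## I. INTRODUCTION

When a MIMO receiver applies a linear MMSE filter and decodes each stream separately, the achievable rate is the sum $I_{mmse}$ of the ergodic rates of the streams. A transmitter that knows only the channel statistics should choose its precoder so as to maximize this sum. The analogous problem for the Shannon capacity is concave, and the optimal transmit directions are the eigenvectors of the transmit covariance matrix ([6]). The function $I_{mmse}$ is instead a difference of log-determinant terms ([10]), and the concavity argument is not available.

Artigue and Loubaton [1] studied this problem for the Kronecker model, when the numbers $t$ and $r$ of transmit and receive antennas grow at the same rate. They considered an approximation $\overline I_{mmse}$, which was also derived in [8] for i.i.d. channels and in [11] by the replica method. They proved that $I_{mmse}=\overline I_{mmse}+O(1/t)$ when the precoded transmit covariance matrix has bounded norm ([1, Theorem 1]). They also proved that $\overline I_{mmse}$ is maximized by a precoder aligned with the transmit eigenvectors ([1, Theorem 2]). Whether the same is true of $I_{mmse}$ was left open ([1, Remark 1]). To our knowledge, this question has not been answered since, and the error bound has not been improved for bi-correlated channels. Transmit eigenvectors are known to be optimal for other criteria, such as the average sum MSE ([7]); see also [15], where a lower bound on the average MSE matrix is used.

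More is known about the log-determinant. Its mean has an approximation with error $O(1/t)$ ([4]) and exact determinantal expressions ([14]), and the leading approximation was recently extended to general Gaussian correlations ([16]). Higher order terms were studied by the replica method in [12], and we claim no priority for the formal expression (12) of the first of them. Parraud [13] proved that traces of smooth functions of polynomials in Gaussian and deterministic matrices have expansions to every order. Together with the identity of [10], his theorem would give the existence of an expansion of $I_{mmse}$ for precoders of bounded norm. However, its coefficients are free probability integrals, and its error bound grows with the norms of the matrices. The power constraint allows the precoded covariance matrix to have a norm of order $t$.

We prove two theorems. Theorem 1 gives, for every $k$, an approximation of $I_{mmse}$ with error $O(1/t^k)$, uniformly over the whole constraint set. Each coefficient is given by a finite formula in the solution of the two scalar equations already used in [1]. The case $k=1$ is $\overline I_{mmse}$, whose error is shown to be of exact order $1/t$ in general. Theorem 2 settles the open question of [1] in every finite dimension, and it describes all the maximizers.

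The method differs from the Gaussian tools of [1] and [4]. We start from the identity of McKay, Collings and Tulino [10]. The coefficients of the expansion come from the decomposition of one-face maps into schemes, due to Chapuy, Marcus and Schaeffer [3]. The remainder is controlled by integrating out one channel column at a time, in the manner of Lindeberg. Theorem 2 rests on an elementary inequality for interlacing sequences.

Section II describes the model. Section III contains the expansion, Section IV the structure of the optimal precoders, and Section V the consequence for precoder design. The main estimate of Section III is proved in the Appendix.

**General Notations** Vectors and matrices are in boldface, $\|\cdot\|$ is the Euclidean or spectral norm, and logarithms are natural. The matrix $\mathbf A^{(j)}$ is $\mathbf A$ without its $j$th row and column, and the vector $\boldsymbol\lambda^{(j)}$ is $\boldsymbol\lambda$ without its $j$th entry. We write $\mathbf A\oplus\lambda$ for the block diagonal matrix with blocks $\mathbf A$ and $\lambda$. Unless stated otherwise, the constants $C$ and those implied by $O(\cdot)$ depend only on the parameter $\kappa$ of Section III and on the orders of the expansions.

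## II. PROBLEM STATEMENT.

The $r\times t$ channel matrix is

$$\mathbf H=\frac1{\sqrt t}\,\mathbf C_R^{1/2}\mathbf H_{iid}\mathbf C_T^{1/2},\tag{1}$$

where $\mathbf H_{iid}$ has i.i.d. $\mathcal{CN}(0,1)$ entries and $\mathbf C_T,\mathbf C_R$ are positive definite. We write $\mathbf C_T=\mathbf U\mathbf D\mathbf U^H$, with $\mathbf U$ unitary and $\mathbf D=\mathrm{Diag}(d_1,\dots,d_t)$, $d_1\ge\dots\ge d_t$. The $t\times t$ precoder $\mathbf K$ is applied to $t$ independent streams of unit variance, and belongs to

$$\mathcal K=\Big\{\mathbf K:\ \tfrac1t\mathrm{Tr}(\mathbf K\mathbf K^H)\le1\Big\}.$$

The noise is white Gaussian with variance $\sigma^2$. The ergodic rate of stream $j$ at the output of the MMSE filter and the total rate are

$$I_j(\mathbf K)=-\mathbb E\log\big[(\mathbf I+\sigma^{-2}\mathbf K^H\mathbf H^H\mathbf H\mathbf K)^{-1}\big]_{jj},\qquad I_{mmse}(\mathbf K)=\sum_{j=1}^tI_j(\mathbf K).\tag{2}$$

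For an $n\times n$ matrix $\mathbf A\ge0$ and an $r\times r$ matrix $\mathbf B>0$, let

$$F(\mathbf A,\mathbf B)=\mathbb E\log\det\Big(\mathbf I+\tfrac1t\mathbf B\mathbf X\mathbf A\mathbf X^H\Big),\tag{3}$$

where $\mathbf X$ is $r\times n$ with i.i.d. $\mathcal{CN}(0,1)$ entries. This quantity depends only on $t$ and on the eigenvalues of $\mathbf A$ and $\mathbf B$. As observed in [10], Cramer's rule applied to (2) gives

$$I_j(\mathbf K)=F(\mathbf A,\mathbf B)-F(\mathbf A^{(j)},\mathbf B),\qquad \mathbf A=\mathbf K^H\mathbf C_T\mathbf K,\quad\mathbf B=\sigma^{-2}\mathbf C_R.\tag{4}$$

## III. Derivation of the large system expansion of $I_{mmse}$.

In this section we assume that, for some constant $\kappa\ge1$,

$$r\le\kappa t,\qquad\|\mathbf C_T\|\le\kappa,\qquad\|\sigma^{-2}\mathbf C_R\|\le\kappa,\qquad\tfrac1t\mathrm{Tr}(\sigma^{-2}\mathbf C_R)\ge1/\kappa.\tag{5}$$

For fixed $\sigma^2$, this follows from the assumptions of [1]. A triple $(t,\mathbf A,\mathbf B)$ as in (3) is called *admissible* if

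$$n\le\kappa t,\qquad r\le\kappa t,\qquad\tfrac1t\mathrm{Tr}\mathbf A\le\kappa,\qquad\|\mathbf B\|\le\kappa,\qquad\tfrac1t\mathrm{Tr}\mathbf B\ge1/\kappa.$$

No bound on $\|\mathbf A\|$ is imposed. Under (5), the triples that occur in (4) are admissible for every $\mathbf K\in\mathcal K$.

We put $f(z)=\frac1t\log\det(\mathbf I+z\mathbf A)$ and $\tilde f(z)=\frac1t\log\det(\mathbf I+z\mathbf B)$, and consider the system

$$y=f'(x),\qquad x=\tilde f'(y).\tag{6}$$

It has a unique solution with $x>0$ and $y\ge0$. Indeed, it reduces to $\frac1t\mathrm{Tr}\,\mathbf B(x\mathbf I+xf'(x)\mathbf B)^{-1}=1$, and the left side decreases strictly from $\infty$ to $0$ because $xf'(x)$ is nondecreasing. For $k\ge1$, let

$$\begin{aligned}a_k&=\frac{(-1)^{k-1}}{(k-1)!}f^{(k)}(x)=\frac1t\mathrm{Tr}\big[\mathbf A(\mathbf I+x\mathbf A)^{-1}\big]^k,\\ b_k&=\frac{(-1)^{k-1}}{(k-1)!}\tilde f^{(k)}(y)=\frac1t\mathrm{Tr}\big[\mathbf B(\mathbf I+y\mathbf B)^{-1}\big]^k,\end{aligned}\qquad\Delta=1-a_2b_2.\tag{7}$$

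Thus $a_1=y$ and $b_1=x$. In the notations of [1], $x=\tilde\delta$, $y=\sigma^2\delta$, $a_2=\sigma^4\gamma$ and $b_2=\tilde\gamma$. For an admissible triple,

$$x\le\kappa^2,\quad y\le\kappa,\quad a_k\le\frac{y}{x^{k-1}},\quad b_k\le x\Big(\frac{\kappa}{1+\kappa y}\Big)^{k-1},\quad\Delta\ge\frac1{1+\kappa^2}.\tag{8}$$

The last bound follows from $a_2b_2\le\kappa y/(1+\kappa y)$. None of these bounds uses the lower bound on $\mathrm{Tr}\mathbf B$, which gives in addition

$$x\ge x_0:=1/(\kappa+\kappa^3).\tag{9}$$

Hence each $a_k$, each $b_k$ and $1/\Delta$ are bounded on admissible triples.

We now define the coefficients of the expansion of $F$. A *map* is a connected graph, with loops and multiple edges allowed, cellularly embedded in a closed oriented surface (see [9]). A *scheme* is a map with one face whose vertices all have degree at least $3$. Let $\mathcal S_g$ be the set of schemes of genus $g\ge1$ with a distinguished half-edge, up to isomorphism. By Euler's formula, a scheme $\mathfrak s\in\mathcal S_g$ has $e(\mathfrak s)\le6g-3$ edges, so $\mathcal S_g$ is finite. We put

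$$\Gamma_{aa}=-\frac{b_2}\Delta,\qquad\Gamma_{bb}=-\frac{a_2}\Delta,\qquad\Gamma_{ab}=\Gamma_{ba}=\frac1\Delta,\tag{10}$$

and define $\mathcal F_0=f(x)+\tilde f(y)-xy$ and, for $g\ge1$,

$$\mathcal F_g=\sum_{\mathfrak s\in\mathcal S_g}\frac1{2e(\mathfrak s)}\sum_{c}\ \prod_{v}(-1)^{\deg v-1}c(v)_{\deg v}\prod_{\text{edges }vv'}\Gamma_{c(v)c(v')}.\tag{11}$$

Here $c$ runs over all colourings of the vertices of $\mathfrak s$ by the letters $a$ and $b$, and $c(v)_k$ stands for $a_k$ or $b_k$ according to the colour of $v$.

The set $\mathcal S_1$ has two elements, obtained by gluing the opposite sides of a square and of a hexagon. The first has one vertex of degree $4$, and the second has two vertices of degree $3$ joined by three edges. Therefore

$$\mathcal F_1=-\frac{a_4b_2^2+b_4a_2^2}{4\Delta^2}+\frac{2a_3b_3-a_3^2b_2^3-b_3^2a_2^3}{6\Delta^3}.\tag{12}$$

*Proposition 1:* Let $G\ge0$ and $\Psi_G=\sum_{g=0}^Gt^{1-2g}\mathcal F_g$. For every admissible triple,

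$$|F(\mathbf A,\mathbf B)-\Psi_G(\mathbf A,\mathbf B)|\le\frac{C}{t^{2G+1}}.\tag{13}$$

This proposition is proved in the Appendix. To use it in (4), we need to know how $\mathcal F_g$ responds to a small change of $f$ or $\tilde f$.

Let $\eta=x_0/4$, so that $\eta\le x/4$ and $\eta\le1/(4\kappa)$. Let $h$ and $\tilde h$ be holomorphic on the discs of radius $\eta$ centred at $x$ and $y$ respectively, real on the real axis, and such that

$$|h-h(x)|\le1,\qquad|\tilde h-\tilde h(y)|\le1.\tag{14}$$

We replace $(f,\tilde f)$ by $(f+\epsilon h,\tilde f+\epsilon\tilde h)$ in (6), in the derivatives in (7) and in the definition of $\mathcal F_g$, and we follow the solution of (6) that equals $(x,y)$ at $\epsilon=0$. The resulting value of $\mathcal F_g$ is denoted by $\mathcal F_g[h,\tilde h](\epsilon)$.

*Lemma 1:* There is $\epsilon_0>0$, depending only on $\kappa$, such that for every admissible triple, every $L\ge1$ and $|\epsilon|\le\epsilon_0$,

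$$\mathcal F_g[h,\tilde h](\epsilon)=\mathcal F_g+\mathbb I_{g=0}\,\epsilon\big(h(x)+\tilde h(y)\big)+\sum_{m=1}^L\epsilon^mP_{g,m}+O(|\epsilon|^{L+1}).\tag{15}$$

Here $P_{0,1}=0$, and $P_{g,m}$ is a universal polynomial in $1/\Delta$, the $a_k,b_k$, and the derivatives $h^{(k)}(x),\tilde h^{(k)}(y)$ of order $k\ge1$. These polynomials are computed from the rules

$$\begin{gathered}\dot x=\Gamma_{aa}h'+\Gamma_{ab}\tilde h',\qquad\dot y=\Gamma_{ab}h'+\Gamma_{bb}\tilde h',\qquad\dot{\mathcal F}_0=h+\tilde h,\\ \dot a_k=\frac{(-1)^{k-1}}{(k-1)!}h^{(k)}-ka_{k+1}\dot x,\qquad\dot b_k=\frac{(-1)^{k-1}}{(k-1)!}\tilde h^{(k)}-kb_{k+1}\dot y,\end{gathered}\tag{16}$$

where the dot is $d/d\epsilon$, and $h,\tilde h$ and their derivatives are evaluated at the current values of $x,y$.

**Proof.** For $\lambda\ge0$ and $|z-x|<\eta$,

$$1+z\lambda=(1+x\lambda)(1+\omega),\qquad|\omega|\le1/4.\tag{17}$$

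The same holds near $y$ for $0\le\lambda\le\kappa$. Hence $f'$ and $\tilde f'$ are holomorphic and bounded on the two discs. The Jacobian matrix of (6) at $(x,y)$ has entries $a_2,1,1,b_2$ and determinant $-\Delta$, so its inverse is bounded.

By Cauchy's estimates and the holomorphic implicit function theorem, the perturbed solution is holomorphic on a disc $|\epsilon|\le2\epsilon_0$ depending only on $\kappa$. For $\epsilon_0$ small enough, it stays within $\eta/2$ of $(x,y)$ in each coordinate, and the perturbed $\Delta$ stays away from $0$. Constants added to $h$ and $\tilde h$ affect only the second term on the right of (15), so we may assume $h(x)=\tilde h(y)=0$. Then $\mathcal F_g[h,\tilde h]$ is bounded on this disc, and Cauchy's estimates give the remainder in (15).

Differentiating (6) and (7) gives (16); the formula for $\dot{\mathcal F}_0$ uses that (6) is the stationarity condition of $f(x)+\tilde f(y)-xy$. Repeated use of (16) gives the polynomial form of the coefficients. ∎

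Suppose that $t\ge1/\epsilon_0$ and that $f+h/t$ and $\tilde f+\tilde h/t$ are, up to additive constants, the functions attached to another pair of matrices. The perturbed solution at $\epsilon=1/t$ is real. Its first coordinate is positive, so its second is nonnegative by (6). By uniqueness, it is the solution of (6) for that other pair. We use this remark without further mention.

Now let $\mathbf A=\mathbf K^H\mathbf C_T\mathbf K$, $\mathbf B=\sigma^{-2}\mathbf C_R$, and $h_j(z)=\log[(\mathbf I+z\mathbf A)^{-1}]_{jj}$. We define

$$J_l(\mathbf K)=-\frac1t\sum_{j=1}^t\ \sum_{\substack{g\ge0,\ m\ge1\\2g+m=l+1}}\frac1{m!}\frac{d^m}{d\epsilon^m}\mathcal F_g[h_j,0](\epsilon)\Big|_{\epsilon=0},\qquad I^{[k]}(\mathbf K)=\sum_{l=0}^kt^{1-l}J_l(\mathbf K).\tag{18}$$

*Theorem 1:* Assume (5). For every integer $k\ge0$, the coefficient $J_k$ is bounded on $\mathcal K$ uniformly in $t$, and

$$\sup_{\mathbf K\in\mathcal K}\big|I_{mmse}(\mathbf K)-I^{[k]}(\mathbf K)\big|\le\frac C{t^k},\tag{19}$$

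where $C$ depends only on $\kappa$ and $k$. With all derivatives of $h_j$ taken at $x$, the first coefficients are

$$J_0=-\frac1t\sum_{j}h_j(x),\qquad J_1=\frac{b_2}{2\Delta}\,\frac1t\sum_j(h_j')^2,\tag{20}$$

$$\begin{aligned}J_2=-\frac1t\sum_j\bigg\{&\frac{b_2^2}{2\Delta^2}(h_j')^2h_j''+\frac{b_3-a_3b_2^3}{3\Delta^3}(h_j')^3\\&+\sum_{p=2}^4\bigg[\Big(\frac{(-1)^{p-1}h_j^{(p)}}{(p-1)!}+\frac{p\,a_{p+1}b_2h_j'}\Delta\Big)\frac{\partial\mathcal F_1}{\partial a_p}-\frac{p\,b_{p+1}h_j'}\Delta\frac{\partial\mathcal F_1}{\partial b_p}\bigg]\bigg\},\end{aligned}\tag{21}$$

where $\mathcal F_1$ is the rational function (12), with $\Delta=1-a_2b_2$.

**Proof.** Write $\mathbf A=\mathbf W\boldsymbol\Lambda\mathbf W^H$ with $\mathbf W$ unitary and $\boldsymbol\Lambda$ diagonal, so that $e^{h_j(z)}=\sum_i|W_{ji}|^2/(1+z\lambda_i)$. By (17), $|e^{h_j(z)-h_j(x)}-1|\le1/3$ for $|z-x|<\eta$. Hence $h_j$ satisfies (14), however large $\|\mathbf A\|$ is, and its derivatives at $x$ are bounded. This bounds $J_l$ for $l\ge1$. Jensen's inequality gives $0\le-h_j(x)\le xA_{jj}$, which bounds $J_0$.

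For $t<1/\epsilon_0$ all terms of (19) are bounded, so let $t\ge1/\epsilon_0$. By Cramer's rule, the function $f$ attached to $\mathbf A^{(j)}$ is $f+h_j/t$. Choose $G$ with $2G\ge k$. Then (4) and Proposition 1 give

$$I_j(\mathbf K)=-\sum_{g=0}^Gt^{1-2g}\Big(\mathcal F_g[h_j,0](1/t)-\mathcal F_g\Big)+O(t^{-2G-1}).$$

We expand each difference by Lemma 1 and keep the terms $t^{1-2g-m}$ with $2g+m\le k+1$. The remainder is $O(t^{-k-1})$, uniformly in $j$ and $\mathbf K$. Summing over $j$ gives (19).

For $\tilde h=0$, (16) gives $\dot x=-b_2h'/\Delta$, $\dot y=h'/\Delta$, $\dot{\mathcal F}_0=h$ and $\ddot{\mathcal F}_0=\Gamma_{aa}(h')^2$. This proves (20). Moreover,

$$\dot\Gamma_{aa}=-\frac{\dot b_2+b_2^2\dot a_2}{\Delta^2}=\frac{b_2^2h''}{\Delta^2}+\frac{2(b_3-a_3b_2^3)h'}{\Delta^3}.$$

The third derivative of $\mathcal F_0$ is $\dot\Gamma_{aa}(h')^2+2\Gamma_{aa}^2(h')^2h''$, and one sixth of it is the first line in the braces of (21). The second line is $\dot{\mathcal F}_1$. ∎

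*Remark 1:* Since $-xh_j'(x)=1-[(\mathbf I+x\mathbf A)^{-2}]_{jj}/[(\mathbf I+x\mathbf A)^{-1}]_{jj}$, the approximations $I^{[0]}$ and $I^{[1]}$ are the functions $\hat I_{mmse}$ and $\overline I_{mmse}$ of [1]. In particular,

$$I_{mmse}=\overline I_{mmse}+\frac{J_2}t+O\Big(\frac1{t^2}\Big).$$

If $r=t$ and $\mathbf C_T=\mathbf C_R=\mathbf K=\mathbf I$, then $J_2$ does not depend on $t$, and (21) gives $J_2=\frac23\sigma^{-6}+O(\sigma^{-8})$ as $\sigma\to\infty$. So $J_2\neq0$ for large fixed $\sigma$, and the rate $O(1/t)$ of [1] is sharp for $\overline I_{mmse}$.

## IV. Structure of optimal precoders.

The results of this section are not asymptotic, and they need neither (5) nor Gaussianity. We assume only that

$$\mathbf H=\mathbf H_0\mathbf C_T^{1/2},\qquad\mathbf H_0\mathbf V\text{ has the law of }\mathbf H_0\text{ for every unitary }\mathbf V,\tag{22}$$

with $\mathbb E\log(1+\|\mathbf H_0\|)<\infty$ and $P(\mathbf H_0\ne0)>0$. Model (1) is a particular case.

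Let $\mathbf c_1,\dots,\mathbf c_t$ be the columns of $\mathbf H_0$. For $n\le t$ and $\boldsymbol\mu\in[0,\infty)^n$, put

$$\Phi_n(\boldsymbol\mu)=\mathbb E\log\det\Big(\mathbf I+\sigma^{-2}\sum_{i=1}^n\mu_i\mathbf c_i\mathbf c_i^H\Big).$$

By (22), $\Phi_n$ is symmetric. As a function of $\mu_1$ it equals a constant plus $\mathbb E\log(1+\mu_1\xi)$, where $\xi=\mathbf c_1^H(\sigma^2\mathbf I+\sum_{i=2}^n\mu_i\mathbf c_i\mathbf c_i^H)^{-1}\mathbf c_1$ is positive with positive probability. Thus $\Phi_n$ is strictly concave in each variable.

Let $\boldsymbol\lambda$ and $\boldsymbol\mu$ list the eigenvalues of $\mathbf A=\mathbf K^H\mathbf C_T\mathbf K$ and of $\mathbf A^{(j)}$. Cramer's rule, the singular value decomposition and (22) give, as in (4),

$$I_j(\mathbf K)=\Phi_t(\boldsymbol\lambda)-\Phi_{t-1}(\boldsymbol\mu).\tag{23}$$

In particular, the rates depend on $\mathbf K$ only through $\mathbf A$.

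The next lemma is the key step. When $\Phi$ is a sum of functions of one variable, it reduces to Jensen's trace inequality for compressions (see e.g. [2]).

*Lemma 2:* Let $\Phi:[0,\infty)^{n-1}\to\mathbb R$ be symmetric and concave in each variable separately. Let $\lambda_1\ge\mu_1\ge\lambda_2\ge\dots\ge\mu_{n-1}\ge\lambda_n\ge0$. There is a probability vector $\mathbf q$ such that

$$\frac{\prod_{i=1}^{n-1}(z-\mu_i)}{\prod_{k=1}^n(z-\lambda_k)}=\sum_{k=1}^n\frac{q_k}{z-\lambda_k},\tag{24}$$

and every such $\mathbf q$ satisfies

$$\Phi(\boldsymbol\mu)\ge\sum_{k=1}^nq_k\,\Phi(\boldsymbol\lambda^{(k)}).\tag{25}$$

If $\Phi$ is strictly concave in each variable, equality in (25) implies that $\boldsymbol\mu$ is a rearrangement of some $\boldsymbol\lambda^{(k)}$.

**Proof.** The residues in (24) determine the total mass that $\mathbf q$ gives to each distinct value among the $\lambda_k$. By symmetry, the right side of (25) depends only on these masses. It is therefore enough to construct one $\mathbf q$ that satisfies both (24) and (25). We use induction on $n$, the case $n=1$ being trivial.

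Write $\mu_1=\tau\lambda_1+(1-\tau)\lambda_2$ with $\tau\in[0,1]$, and let $\boldsymbol\mu'=(\mu_2,\dots,\mu_{n-1})$. Then

$$\Phi(\boldsymbol\mu)\ge\tau\,\Phi(\lambda_1,\boldsymbol\mu')+(1-\tau)\,\Phi(\lambda_2,\boldsymbol\mu'),\qquad z-\mu_1=\tau(z-\lambda_1)+(1-\tau)(z-\lambda_2).\tag{26}$$

The vector $\boldsymbol\mu'$ interlaces both $\boldsymbol\lambda^{(1)}$ and $\boldsymbol\lambda^{(2)}$. For $s=1,2$, we apply the induction hypothesis to the function $\Phi(\lambda_s,\cdot)$ and to the pair $(\boldsymbol\lambda^{(s)},\boldsymbol\mu')$. It gives a probability vector $\mathbf q^s$ on $\{1,\dots,n\}$, with $q^s_s=0$, such that

$$\frac{(z-\lambda_s)\prod_{i\ge2}(z-\mu_i)}{\prod_k(z-\lambda_k)}=\sum_k\frac{q^s_k}{z-\lambda_k},\qquad\Phi(\lambda_s,\boldsymbol\mu')\ge\sum_kq^s_k\,\Phi(\boldsymbol\lambda^{(k)}).$$

By (26), $\mathbf q=\tau\mathbf q^1+(1-\tau)\mathbf q^2$ satisfies (24) and (25).

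In the strictly concave case, equality forces $\mu_1=\lambda_s$ for $s=1$ or $s=2$. We can then take $\mathbf q=\mathbf q^s$, and the last statement follows from the induction hypothesis. ∎

*Proposition 2:* Assume (22). Let $\mathbf K^H\mathbf C_T\mathbf K=\mathbf W\boldsymbol\Lambda\mathbf W^H$, with $\mathbf W$ unitary and $\boldsymbol\Lambda=\mathrm{Diag}(\lambda_1,\dots,\lambda_t)$. Then, for every $j$,

$$I_j(\mathbf K)\le\sum_{k=1}^t|W_{jk}|^2\,I_k(\mathbf K\mathbf W).\tag{27}$$

Consequently $I_{mmse}(\mathbf K)\le I_{mmse}(\mathbf K\mathbf W)$, with equality if and only if $\mathbf K^H\mathbf C_T\mathbf K$ is diagonal.

**Proof.** We may assume that the $\lambda_k$ are in decreasing order. By Cauchy's interlacing theorem, the eigenvalues $\boldsymbol\mu$ of $\mathbf A^{(j)}$ interlace $\boldsymbol\lambda$. Moreover,

$$\frac{\det(z\mathbf I-\mathbf A^{(j)})}{\det(z\mathbf I-\mathbf A)}=\big[(z\mathbf I-\mathbf A)^{-1}\big]_{jj}=\sum_k\frac{|W_{jk}|^2}{z-\lambda_k}.\tag{28}$$

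Lemma 2 gives $\Phi_{t-1}(\boldsymbol\mu)\ge\sum_k|W_{jk}|^2\Phi_{t-1}(\boldsymbol\lambda^{(k)})$. By (23), $I_k(\mathbf K\mathbf W)=\Phi_t(\boldsymbol\lambda)-\Phi_{t-1}(\boldsymbol\lambda^{(k)})$, and (27) follows. Summing over $j$ and using $\sum_j|W_{jk}|^2=1$ gives the inequality for $I_{mmse}$.

If equality holds in the sum, it holds in (27) for each $j$. By Lemma 2, the function (28) then has a single pole, which means that the $j$th coordinate vector is an eigenvector of $\mathbf A$. So $\mathbf A$ is diagonal. Conversely, if $\mathbf A$ is diagonal, equality follows from (23) and symmetry. ∎

For $\boldsymbol\lambda\in[0,\infty)^t$, let

$$\mathbf K(\boldsymbol\lambda)=\mathbf U\mathbf D^{-1/2}\boldsymbol\Lambda^{1/2},\qquad\mathcal P=\Big\{\boldsymbol\lambda\ge0:\ \frac1t\sum_j\frac{\lambda_j}{d_j}\le1\Big\}.$$

Thus $\mathbf K(\boldsymbol\lambda)^H\mathbf C_T\mathbf K(\boldsymbol\lambda)=\boldsymbol\Lambda$, and $\mathbf K(\boldsymbol\lambda)\in\mathcal K$ if and only if $\boldsymbol\lambda\in\mathcal P$.

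*Theorem 2:* Assume (22). For all $t$, $r$ and $\sigma^2>0$,

$$\max_{\mathbf K\in\mathcal K}I_{mmse}(\mathbf K)=\max_{\boldsymbol\lambda\in\mathcal P}I_{mmse}(\mathbf K(\boldsymbol\lambda)),\tag{29}$$

and the second maximum is attained at a vector with $\lambda_1\ge\dots\ge\lambda_t$. Moreover, the nonzero columns of every maximizer of $I_{mmse}$ over $\mathcal K$ are mutually orthogonal eigenvectors of $\mathbf C_T$.

**Proof.** The maxima exist by continuity and compactness. Let $\mathbf K\in\mathcal K$, and take $\mathbf W$ and $\boldsymbol\Lambda$ as in Proposition 2, with the $\lambda_j$ in decreasing order. Then

$$I_{mmse}(\mathbf K)\le I_{mmse}(\mathbf K\mathbf W)=I_{mmse}(\mathbf K(\boldsymbol\lambda)).$$

We now argue as in [1] and [6]. We have $\mathbf C_T^{1/2}\mathbf K\mathbf W=\boldsymbol\Theta\boldsymbol\Lambda^{1/2}$ for some unitary $\boldsymbol\Theta$, so

$$t\ge\mathrm{Tr}(\mathbf K\mathbf K^H)=\sum_{i,j}\big|(\mathbf U^H\boldsymbol\Theta)_{ij}\big|^2\frac{\lambda_j}{d_i}\ge\sum_j\frac{\lambda_j}{d_j}.$$

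The last step uses Birkhoff's theorem and the rearrangement inequality. Hence $\boldsymbol\lambda\in\mathcal P$, which proves (29) and the ordering statement.

Now let $\mathbf K$ be any maximizer. By Proposition 2, $\boldsymbol\Lambda=\mathbf K^H\mathbf C_T\mathbf K$ is diagonal, and it is clearly nonzero. We write $\mathbf C_T^{1/2}\mathbf K=\boldsymbol\Theta\boldsymbol\Lambda^{1/2}$ with $\boldsymbol\Theta$ unitary. The rate is the symmetric function

$$\varphi(\boldsymbol\lambda)=t\,\Phi_t(\boldsymbol\lambda)-\sum_k\Phi_{t-1}(\boldsymbol\lambda^{(k)}).$$

It is continuously differentiable in the positive coordinates of $\boldsymbol\lambda$, by dominated convergence and the bound $\xi/(1+\lambda\xi)\le1/\lambda$. With $\mathbf S=\sigma^{-2}\mathbf K^H\mathbf H^H\mathbf H\mathbf K$, (2) gives

$$\frac d{ds}\varphi(s\boldsymbol\lambda)\Big|_{s=1}=\sum_j\mathbb E\,\frac{[\mathbf S(\mathbf I+\mathbf S)^{-2}]_{jj}}{[(\mathbf I+\mathbf S)^{-1}]_{jj}}>0.\tag{30}$$

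Thus any saving of power could be converted into a gain in rate. It follows that $\boldsymbol\Theta$ minimizes the power $\mathrm{Tr}(\mathbf C_T^{-1}\boldsymbol\Theta\boldsymbol\Lambda\boldsymbol\Theta^H)$ over the unitary group. The first order condition says that $\mathbf C_T^{-1}$ commutes with $\boldsymbol\Theta\boldsymbol\Lambda\boldsymbol\Theta^H$.

Let $\mathcal E$ be the eigenspace of $\boldsymbol\Theta\boldsymbol\Lambda\boldsymbol\Theta^H$ for an eigenvalue $\ell>0$. It is invariant under $\mathbf C_T$. Suppose that $\mathbf C_T$ has two eigenvalues $d>d'$ on $\mathcal E$. We replace the columns of $\boldsymbol\Theta$ that span $\mathcal E$ by orthonormal eigenvectors of $\mathbf C_T$, which changes neither the power nor the rate. We then change the entries of $\boldsymbol\lambda$ associated with $d$ and $d'$ from $(\ell,\ell)$ to $(\ell+\epsilon,\ell-\epsilon)$.

This saves a power $\epsilon(1/d'-1/d)$, and it changes $\varphi$ by $o(\epsilon)$ because $\varphi$ is symmetric. By (30), rescaling to the original power then increases the rate for small $\epsilon>0$, a contradiction. Hence $\mathbf C_T$ is scalar on each such $\mathcal E$. The nonzero columns of $\mathbf K=\mathbf C_T^{-1/2}\boldsymbol\Theta\boldsymbol\Lambda^{1/2}$ are therefore orthogonal eigenvectors of $\mathbf C_T$. ∎

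*Remark 2:* Inequality (27) holds stream by stream, and the matrix $(|W_{jk}|^2)$ is doubly stochastic. By Birkhoff's theorem, every weighted sum $\sum_j\omega_jI_j$ with $\omega_j\ge0$ is therefore maximized over $\mathcal K$ by some $\mathbf K(\boldsymbol\lambda)$ with permuted columns.

## V. Maximization of $I_{mmse}$.

We return to model (1). By Theorem 2, only the precoders $\mathbf K(\boldsymbol\lambda)$ need to be considered. For them $h_j(z)=-\log(1+\lambda_jz)$, and (20) and (21) become

$$J_0=\frac1t\sum_j\log(1+\lambda_jx),\qquad J_1=\frac{a_2b_2}{2\Delta},$$

$$J_2=-\frac{a_4b_2^2}{2\Delta^2}+\frac{a_3(b_3-a_3b_2^3)}{3\Delta^3}+\sum_{p=2}^4\bigg[\Big(a_p+\frac{p\,y\,b_2a_{p+1}}\Delta\Big)\frac{\partial\mathcal F_1}{\partial a_p}-\frac{p\,y\,b_{p+1}}\Delta\frac{\partial\mathcal F_1}{\partial b_p}\bigg].$$

Once (6) is solved and the eigenvalues of $\mathbf C_R$ are known, these expressions require $O(t+r)$ operations.

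*Corollary 1:* Assume (1) and (5). Let $\boldsymbol\lambda_{*}$ maximize $I^{[k]}(\mathbf K(\boldsymbol\lambda))$ over $\mathcal P$. Then

$$0\le\max_{\mathbf K\in\mathcal K}I_{mmse}(\mathbf K)-I_{mmse}(\mathbf K(\boldsymbol\lambda_*))\le\frac C{t^k}.$$

**Proof.** By Theorem 2, the maximum is attained at some $\mathbf K(\boldsymbol\lambda_{opt})$. Applying (19) twice gives

$$I_{mmse}(\mathbf K(\boldsymbol\lambda_{opt}))\le I^{[k]}(\mathbf K(\boldsymbol\lambda_{opt}))+Ct^{-k}\le I^{[k]}(\mathbf K(\boldsymbol\lambda_*))+Ct^{-k}\le I_{mmse}(\mathbf K(\boldsymbol\lambda_*))+2Ct^{-k}.\quad∎$$

The case $k=1$ gives a performance guarantee for the precoder of [1]. The uniformity in (19) is needed here, because $\mathcal P$ contains vectors with entries of order $t$.

## VI. CONCLUDING REMARKS.

The precoder structure proposed in [1] on asymptotic grounds is exactly optimal in every dimension, and the remaining power allocation can be based on an explicit cost function of any prescribed order of accuracy.

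Two limitations should be noted. The expansion is asymptotic: its constants depend on $k$ and on the signal to noise ratio, and we do not claim that it converges for fixed $t$. Also, the power allocation problem is not concave in general (see [1, Section V]). Corollary 1 concerns a global maximizer, and we give no algorithm that is guaranteed to find one.

## APPENDIX

### PROOF OF PROPOSITION 1.

The proof has three steps. We first show that $\Psi_G$ matches $F$ at low signal to noise ratio. We deduce that $\Psi_G$ satisfies, up to $O(t^{-2G-1})$, the exact recursion obtained by integrating out one column of $\mathbf X$. We then iterate this recursion. Throughout, $\mathcal R=F-\Psi_G$.

*Lemma 3:* Let $n,r\le\kappa t$ and $\|\mathbf A\|,\|\mathbf B\|\le\kappa$. There is $\rho_0>0$, depending only on $\kappa$, such that for every $L\ge1$ and $0\le\rho\le\rho_0$,

$$|\mathcal R(\rho\mathbf A,\mathbf B)|\le C\big(t^{-2G-1}+t\rho^{L+1}\big).\tag{31}$$

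**Proof.** Wick's formula for complex Gaussian matrices (see [5]) reads

$$\mathbb E\,\mathrm{Tr}\Big(\tfrac1t\mathbf B\mathbf X\mathbf A\mathbf X^H\Big)^m=t^{-m}\sum_{\pi\in S_m}\ \prod_{c\in\pi}\mathrm{Tr}\mathbf A^{|c|}\prod_{c\in\pi^{-1}\gamma}\mathrm{Tr}\mathbf B^{|c|},\tag{32}$$

where $\gamma=(1\,2\cdots m)$ and the products run over cycles. The permutations $\pi$ encode the one-face maps with $m$ edges, one of which is distinguished, whose vertices are coloured $a$ and $b$ so that each edge joins the two colours ([9]). Such a map of genus $g$ has $m+1-2g$ vertices.

In this proof, $f$ denotes the function attached to $\rho\mathbf A$. We give a vertex of colour $a$ and degree $d$ the weight

$$\frac{f^{(d)}(0)}{(d-1)!}=(-1)^{d-1}\rho^d\,\tfrac1t\mathrm{Tr}\mathbf A^d,$$

and a vertex of colour $b$ and degree $d$ the weight $\tilde f^{(d)}(0)/(d-1)!$. The weight of a map is the product of the weights of its vertices. It contains the factor $\rho^m$ and the sign $(-1)^{m-1}$.

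Let $M_g(\rho)$ be the formal series obtained by summing the weights of the unrooted coloured one-face maps of genus $g$ with at least one edge, each divided by the order of its automorphism group. Automorphisms preserve orientation and colours, and act freely on the edges. So (32) becomes

$$\frac{(-1)^{m-1}}m\,\mathbb E\,\mathrm{Tr}\Big(\tfrac1t\mathbf B\mathbf X\mathbf A\mathbf X^H\Big)^m=\sum_gt^{1-2g}\,[\rho^m]M_g.\tag{33}$$

We claim that $M_g$ is the Taylor series at $\rho=0$ of $\mathcal F_g(\rho\mathbf A,\mathbf B)$.

Let $\mathsf x$ be the total weight of the plane trees that hang by one edge from a vertex of colour $a$, the weight of that vertex being excluded. Define $\mathsf y$ in the same way for colour $b$. Consider a vertex of colour $a$ with $k\ge1$ given half-edges, and attach any number of such trees in its $k$ corners. The resulting weight is

$$\sum_{l\ge0}\binom{k+l-1}{l}\frac{f^{(k+l)}(0)}{(k+l-1)!}\,\mathsf x^l=\frac{f^{(k)}(\mathsf x)}{(k-1)!},\tag{34}$$

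and similarly for colour $b$. The case $k=1$ gives $\mathsf y=f'(\mathsf x)$ and $\mathsf x=\tilde f'(\mathsf y)$. Since $f'=O(\rho)$, this system has a unique formal solution, which is the Taylor series of $(x,y)$. Hence (34) equals $(-1)^{k-1}a_k$.

For $g=0$, the series $\rho M_0'(\rho)$ counts trees with a distinguished edge. Cutting that edge gives $\rho M_0'=xy$. By stationarity, $\rho\,\partial_\rho\mathcal F_0=xf'(x)=xy$ as well, and both $M_0$ and $\mathcal F_0$ vanish at $\rho=0$.

For $g\ge1$, we follow [3]. We delete leaves repeatedly, and then replace each maximal chain of vertices of degree $2$ by a single edge. The result is a scheme $\mathfrak s$ of genus $g$ with coloured vertices. The automorphisms of the map act freely on the $2e(\mathfrak s)$ half-edges of its scheme. We may therefore distinguish one of these half-edges and replace the automorphism factor by $1/(2e(\mathfrak s))$.

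The map is then recovered uniquely from an element of $\mathcal S_g$, a colouring of its vertices, an alternating chain on each edge, and the trees in all corners. By (34), a chain vertex together with its trees has weight $-a_2$ or $-b_2$. The chains between a vertex of colour $a$ and one of colour $b$ thus have total weight $\sum_{l\ge0}(a_2b_2)^l=\Gamma_{ab}$. Those between two vertices of colour $a$ have total weight $-b_2/\Delta=\Gamma_{aa}$, and those between two vertices of colour $b$ have total weight $\Gamma_{bb}$. Applying (34) to the vertices of the scheme gives (11), which proves the claim.

For complex $\rho$ in a small disc depending only on $\kappa$, the map $x\mapsto\tilde f'(f'(x))$ is a contraction of $\{|x|\le2\kappa^2\}$, and $\Delta=1+O(|\rho|^2)$. Hence $\mathcal F_g(\rho\mathbf A,\mathbf B)$ is holomorphic and bounded there. On a smaller disc, it differs from its Taylor polynomial of degree $L$ by $O(|\rho|^{L+1})$.

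For $s\ge0$, $\log(1+s)$ differs from its Taylor polynomial of degree $L$ by at most $s^{L+1}$. By (32) and (33),

$$F(\rho\mathbf A,\mathbf B)=\sum_{m=1}^L\rho^m\sum_gt^{1-2g}[\rho^m]M_g+O(t\rho^{L+1}).$$

The terms with $g>G$ contribute $O(t^{-2G-1})$, and (31) follows. ∎

We next describe the recursion. For $\lambda\ge0$ and $\mathbf v\sim\mathcal{CN}(0,\mathbf I_r)$, put

$$\mathbf B_{\mathbf v}=\Big(\mathbf B^{-1}+\frac\lambda t\mathbf v\mathbf v^H\Big)^{-1}\le\mathbf B,\qquad\xi(z)=\frac1t\mathbf v^H\mathbf B(\mathbf I+z\mathbf B)^{-1}\mathbf v.$$

The determinant formula for a rank one update gives

$$\det(\mathbf I+z\mathbf B_{\mathbf v})=\det(\mathbf I+z\mathbf B)\,\frac{1+\lambda\xi(z)}{1+\lambda\xi(0)}.\tag{35}$$

Conditioning on the last column of $\mathbf X$ in (3), the same formula gives

$$F(\mathbf A\oplus\lambda,\mathbf B)=\mathbb E\big[\log(1+\lambda\xi(0))+F(\mathbf A,\mathbf B_{\mathbf v})\big].$$

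The defect of $\Psi_G$ in this recursion is therefore

$$\begin{aligned}\mathcal D(\mathbf A,\mathbf B,\lambda)&:=\mathbb E\big[\log(1+\lambda\xi(0))+\Psi_G(\mathbf A,\mathbf B_{\mathbf v})\big]-\Psi_G(\mathbf A\oplus\lambda,\mathbf B)\\&=\mathcal R(\mathbf A\oplus\lambda,\mathbf B)-\mathbb E\,\mathcal R(\mathbf A,\mathbf B_{\mathbf v}).\end{aligned}\tag{36}$$

*Lemma 4:* If $(t,\mathbf A,\mathbf B)$ is admissible, $t\ge1/\epsilon_0$ and $0\le\lambda\le\kappa t$, then $|\mathcal D(\mathbf A,\mathbf B,\lambda)|\le Ct^{-2G-1}$.

**Proof.** Let $\theta=\lambda/(1+\lambda x)\le1/x_0$. We first show that

$$\mathcal D=\sum_{l=1}^{2G}t^{-l}Z_l+O(t^{-2G-1}),\tag{37}$$

where each $Z_l$ is a universal polynomial in $\theta$, $1/\Delta$ and the $a_k,b_k$. We then show that the $Z_l$ vanish.

Replacing $\mathbf A$ by $\mathbf A\oplus\lambda$ adds $h/t$ to $f$, where $h(z)=\log(1+\lambda z)$. We have $h(z)-h(x)=\log(1+\theta(z-x))$, so (14) holds. By Lemma 1, $\Psi_G(\mathbf A\oplus\lambda,\mathbf B)$ equals $\Psi_G(\mathbf A,\mathbf B)+\log(1+\lambda x)$ plus an expression of the form on the right of (37).

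To treat the expectation in (36), put

$$\xi_k=\frac1t\mathbf v^H\big[\mathbf B(\mathbf I+y\mathbf B)^{-1}\big]^k\mathbf v,\qquad\hat\theta=\frac\lambda{1+\lambda\xi_1},\qquad\tilde h(z)=\log(1+\lambda\xi(z)).$$

Since $\xi_{k+1}\le\kappa^k\xi_1$, we have $\hat\theta\xi_{k+1}\le\kappa^k$. Moreover,

$$\tilde h(y+w)-\tilde h(y)=\log\Big(1+\sum_{k\ge1}(-w)^k\,\hat\theta\xi_{k+1}\Big).$$

For $|w|<\eta$ the sum has modulus at most $1/3$. So $\tilde h$ satisfies (14) for every $\mathbf v$.

By (35), replacing $\mathbf B$ by $\mathbf B_{\mathbf v}$ adds $[\tilde h-\log(1+\lambda\xi(0))]/t$ to $\tilde f$. Lemma 1 then gives, with a remainder that is uniform in $\mathbf v$,

$$\log(1+\lambda\xi(0))+\Psi_G(\mathbf A,\mathbf B_{\mathbf v})=\Psi_G(\mathbf A,\mathbf B)+\log(1+\lambda\xi_1)+\sum_{l=1}^{2G}t^{-l}Q_l+O(t^{-2G-1}).\tag{38}$$

Here $Q_l$ is a universal polynomial in $1/\Delta$, the $a_k,b_k$ and the bounded variables $\hat\theta\xi_k$, $k\ge2$.

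Let $\zeta_k=\xi_k-b_k$. In an eigenbasis of $\mathbf B$, the $\xi_k$ are linear combinations of the same independent exponential variables. The joint cumulant of $\xi_{k_1},\dots,\xi_{k_q}$ is thus $(q-1)!\,t^{1-q}b_{k_1+\dots+k_q}$. Consequently, a mixed moment of order $q\ge1$ of the $\zeta_k$ is a universal polynomial in $1/t$ and the $b_k$, with no term of degree zero in $1/t$, and it is $O(t^{-q/2})$. In particular, by (9) and Markov's inequality, $P(|\zeta_1|>x/2)$ is $O(t^{-q})$ for every $q$.

Since $b_1=x$,

$$\log(1+\lambda\xi_1)=\log(1+\lambda x)+\log(1+\theta\zeta_1),\qquad\hat\theta\xi_k=\frac{\theta(b_k+\zeta_k)}{1+\theta\zeta_1}.$$

We replace $\log(1+\theta\zeta_1)$ and the $Q_l$ by their Taylor polynomials of degree $4G+1$ in $\zeta_1$. On $\{|\zeta_1|\le x/2\}$ we have $|\theta\zeta_1|\le1/2$. The error there is at most $|\zeta_1|^{4G+2}$ times a polynomial in the $|\zeta_k|$ with bounded coefficients, so its expectation is $O(t^{-2G-1})$.

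The complementary event contributes $O(t^{-q})$ for every $q$, by the Cauchy–Schwarz inequality. Indeed, the $Q_l$ are bounded, the Taylor polynomials are bounded in $L^2$, and $|\log(1+\theta\zeta_1)|\le\lambda|\zeta_1|\le\kappa t|\zeta_1|$.

We now take expectations in (38) and subtract the expansion of $\Psi_G(\mathbf A\oplus\lambda,\mathbf B)$. The terms $\Psi_G(\mathbf A,\mathbf B)+\log(1+\lambda x)$ cancel, and (37) follows.

It remains to show that $Z_l=0$. Fix $(t,\mathbf A,\mathbf B,\lambda)$; in the rest of this proof, constants may depend on these data. For an integer $N\ge1$ and $\rho\in[0,1]$, consider the data

$$(Nt,\ \rho\mathbf A\otimes\mathbf I_N,\ \mathbf B\otimes\mathbf I_N,\ \rho\lambda).$$

They satisfy the hypotheses of the lemma with the same $\kappa$. The associated $x,y,a_k,b_k,\theta$ do not depend on $N$. They are real analytic in $\rho\in[0,1]$, by the implicit function theorem and $\Delta>0$. The same is thus true of the associated coefficients $Z_l(\rho)$.

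We apply Lemma 3, with a larger $\kappa$ depending on the fixed data, to both terms in the second line of (36). This is legitimate because $\|\mathbf B_{\mathbf v}\|\le\|\mathbf B\|$. Comparing with (37), we obtain for every $L$ and all small $\rho$

$$\sum_{l=1}^{2G}(Nt)^{-l}Z_l(\rho)=O\big(N^{-2G-1}+N\rho^{L+1}\big).\tag{39}$$

Suppose that some $Z_l(\cdot)$ is not identically zero, and take the smallest such $l$. By analyticity, $Z_l(\rho)\sim c\rho^q$ as $\rho\to0$, for some $c\ne0$ and $q\ge0$. Choose $N=\lceil\rho^{-q-1}\rceil$ and $L=(q+1)(l+2)$. Multiplying (39) by $(Nt)^l$ gives

$$Z_l(\rho)=O\big(N^{-1}+N^{l+1}\rho^{L+1}\big)=O(\rho^{q+1}),$$

a contradiction. So every $Z_l(\rho)$ vanishes on $[0,1]$, in particular at $\rho=1$. The lemma follows from (37), whose remainder is uniform. ∎

We can now prove Proposition 1. For bounded $t$, both $F$ and $\Psi_G$ are bounded, so we may assume that $t$ is large. We may also assume $\mathbf A=\mathrm{Diag}(\lambda_1,\dots,\lambda_n)$, and we note that $\lambda_j\le\kappa t$. Let $\mathbf v_1,\dots,\mathbf v_n$ be independent $\mathcal{CN}(0,\mathbf I_r)$ vectors, and put

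$$\mathbf A_j=\mathrm{Diag}(\lambda_{j+1},\dots,\lambda_n),\qquad\mathbf S_j=\frac1t\sum_{i\le j}\lambda_i\mathbf v_i\mathbf v_i^H,\qquad\mathbf B_j=(\mathbf B^{-1}+\mathbf S_j)^{-1}.$$

For the empty matrix $\mathbf A_n$, we have $F=0$, $f=0$, $y=0$ and all $a_k=0$. Hence $\mathcal F_0=0$. Also $\mathcal F_g=0$ for $g\ge1$, because each term of (11) contains a vertex of colour $a$ or a factor $\Gamma_{bb}$. Thus $\mathcal R(\mathbf A_n,\cdot)=0$, and iterating (36) gives

$$\mathcal R(\mathbf A,\mathbf B)=\sum_{j=1}^n\mathbb E\,\mathcal D(\mathbf A_j,\mathbf B_{j-1},\lambda_j).\tag{40}$$

Let $\Omega$ be the event that $\|\mathbf v_i\|^2\le2\kappa t$ for all $i$. Since $\mathbb E\,e^{\|\mathbf v_i\|^2/2}=2^r$, its complement has probability at most $\kappa t\,(2/e)^{\kappa t}$. On $\Omega$ we have $\mathrm{Tr}\,\mathbf S_j\le2\kappa^2t$. Jensen's inequality for the state $\mathrm{Tr}(\mathbf B\,\cdot)/\mathrm{Tr}\mathbf B$ then gives

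$$\mathrm{Tr}\,\mathbf B_j=\mathrm{Tr}\big[\mathbf B(\mathbf I+\mathbf B^{1/2}\mathbf S_j\mathbf B^{1/2})^{-1}\big]\ge\frac{\mathrm{Tr}\mathbf B}{1+\mathrm{Tr}(\mathbf B^2\mathbf S_j)/\mathrm{Tr}\mathbf B}\ge\frac t{\kappa(1+2\kappa^5)}.$$

So on $\Omega$, the triples $(t,\mathbf A_j,\mathbf B_{j-1})$ are admissible with $\kappa$ replaced by $\kappa(1+2\kappa^5)$. By Lemma 4, each defect in (40) is $O(t^{-2G-1})$ on $\Omega$.

Outside $\Omega$ a crude bound suffices. If $\mathrm{Tr}\mathbf A'\le\kappa t$ and $0<\mathbf B'\le\mathbf B$, the bounds (8) still hold for $(\mathbf A',\mathbf B')$. In addition,

$$a_k\le\kappa^kt^{k-1},\qquad|\mathcal F_0|\le C,\qquad0\le F(\mathbf A',\mathbf B')\le\tfrac1t\mathrm{Tr}\mathbf A'\,\mathrm{Tr}\mathbf B'\le\kappa^3t.$$

Hence $|\mathcal R(\mathbf A',\mathbf B')|\le Ct^{C}$. By (36) the defects obey a bound of the same form, so the contribution of the complement of $\Omega$ to (40) is exponentially small.

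Since $n\le\kappa t$, we obtain $F-\Psi_G=O(t^{-2G})$ for every $G$. We apply this with $G+1$ in place of $G$. As $\Psi_{G+1}-\Psi_G=t^{-2G-1}\mathcal F_{G+1}$ and $\mathcal F_{G+1}$ is bounded on admissible triples, (13) follows. ∎
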